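\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cT{\mathscr{T}}
\newcommand\fT{\mathfrak{T}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fG{\mathfrak{G}}
\newcommand\BN{\mathbb{N}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\de{\delta}

\begin{document}

\title[Maximal operators on trees and hyperbolic spaces]{Hardy--Littlewood maximal operators on trees and hyperbolic spaces: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical exponents for the $L^p$ boundedness of the centred and the uncentred Hardy--Littlewood maximal operators on every locally finite tree with arbitrary vertex weights, and on every proper geodesic Gromov hyperbolic space with a locally doubling measure. Either operator is of restricted weak type $(p,p)$, $p>1$, if and only if the corresponding inequality holds for characteristic functions of balls. In the locally doubling case the same principle governs the strong type of the uncentred operator, whose range of exponents is always open. If balls grow at a uniform exponential rate, then the centred operator is of weak type $(1,1)$ if and only if it is so on single point masses.
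\end{abstract}

\maketitle

\section{Introduction}

This paper gives necessary and sufficient conditions for $L^p$ estimates of the Hardy--Littlewood maximal operators on an arbitrary tree and, more generally, on a Gromov hyperbolic space.

In a metric measure space $(X,d,\mu)$, write $B_r(x)$ for closed balls and $|E|$ for $\mu(E)$. The \emph{centred} and the \emph{uncentred} maximal operators are
\[
\cM f(x):=\sup_{r}\frac1{|B_r(x)|}\int_{B_r(x)}|f|\wrt\mu,
\qquad
\cN f(x):=\sup_{B\ni x}\frac1{|B|}\int_B|f|\wrt\mu .
\]
On homogeneous trees and on noncompact symmetric spaces of rank one, $\cM$ is of weak type $(1,1)$ \cite{Str,RT,NT,CMS} and $\cN$ is of restricted weak type $(2,2)$ \cite{I,V}.

Levi, Meda, Santagati and Vallarino \cite{LMSV} showed how much changes without homogeneity. For integers $2\le a\le b$, let $\Upsilon_{a,b}$ be the class of trees with valences between $a+1$ and $b+1$, endowed with the counting measure, and set
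\[
\tau:=\log_ab .
\]
They proved that $\cM$ is of restricted weak type $(\tau,\tau)$ throughout $\Upsilon_{a,b}$ if $b\le a^2$. They also found trees in $\Upsilon_{a,b}$ on which $\cM$ (if $b>a^2$) or $\cN$ (if $b>a$) is bounded only on $L^\infty$, and others on which $\cM$ is of weak type $(1,1)$. Chalmoukis, Meda and Santagati \cite{ChMS} obtained weak type $(\tau,\tau)$ for $\cM$ on Gromov hyperbolic spaces in which $ca^r\le|B_r(x)|\le Cb^r$ with $b<a^2$. Further sufficient conditions and examples are in \cite{ST,MPSV,FN}.

These theorems describe the worst member of a class, or particular spaces. They leave open the problem, stressed in both \cite{LMSV} and \cite{ChMS}, of how the range of exponents depends on the geometry of a \emph{given} space. Characterisations are known for a different problem, that of weighted estimates on a fixed homogeneous space \cite{YYZ,Ra}.

We show that the range is determined by the measures of balls and of their pairwise intersections. For $\cT=\cM$ or $\cT=\cN$ and $t\ge1$, define
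\begin{equation}\label{f:Phi}
\Phi_\cT(t):=\sup_B\frac{|\{\cT\One_B>1/t\}|}{|B|},
\qquad
p_\cT:=\inf\Big\{q>1:\sup_{t\ge1}t^{-q}\Phi_\cT(t)<\infty\Big\},
\end{equation}
where $B$ runs over balls and $\inf\emptyset=\infty$. The level set here is the set of centres (for $\cM$) or the union (for $\cN$) of the balls $B'$ with $|B'|<t\,|B\cap B'|$. Our main result, Theorem~\ref{t:main}, states that for $1<p<\infty$
\[
\cT\text{ is of restricted weak type }(p,p)
\quad\Longleftrightarrow\quad
\Phi_\cT(t)\le C\,t^p\ \text{ for all }t\ge1 .
\]
Hence $\cT$ is bounded on $L^p$ for $p>p_\cT$ and unbounded for $p<p_\cT$. This holds on every locally finite tree with arbitrary vertex weights, and on every proper geodesic Gromov hyperbolic space with a locally doubling measure. No assumption on the volume growth is made.

For the centred operator, point masses often suffice. On any tree with valences at least $3$, we prove that $\cM$ is of weak type $(1,1)$ if and only if
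\[
\big|\{x:|B_{d(x,y)}(x)|\le t\}\big|\le C\,t\qquad\text{for all $y$ and $t>0$.}
\]
On a tree in $\Upsilon_{a,b}$ with $b<a^2$, it is bounded on $L^p$, $1<p<\infty$, if and only if
\begin{equation}\label{f:series}
\sup_y\sum_x|B_{d(x,y)}(x)|^{-p}<\infty .
\end{equation}
See Theorem~\ref{t:points}, which also covers Cartan--Hadamard manifolds of pinched negative curvature. In general neither points nor balls decide the strong type of $\cM$ at the single exponent $p_\cM$. Indeed, there is a tree with bounded geometry on which $\cM$ maps $L^{2,1}$ to $L^2$ but is not of weak type $(2,2)$ (Proposition~\ref{p:example}). For $p_\cM\ge\tau'$ we do not characterise this endpoint beyond restricted type.

For the uncentred operator, local doubling removes the ambiguity: $\cN$ is bounded on $L^p$ if and only if $\|\cN\One_B\|_p\le C|B|^{1/p}$ for all balls, and this happens exactly when $p>p_\cN$ (Theorem~\ref{t:open}). In general metric measure spaces the range need not be open \cite{K}. We deduce that on a tree in $\Upsilon_{a,b}$ the operator $\cN$ is never bounded on $L^2$, and that it is bounded on $L^p$ for some finite $p$ if and only if there is an integer $R\ge1$ such that
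\begin{equation}\label{f:R}
|B_{r+R}(x)|\ge2\,|B_r(y)|\qquad\text{whenever $d(x,y)\le R$ and $r\in\BN$}
\end{equation}
(Theorem~\ref{t:some p}). As an example, we compute $p_\cN=2/(2-\tau)$ for the Str\"omberg tree $\fS_{a,b}$ of \cite{LMSV} when $b<a^2$.

The main tool is a covering theorem, Theorem~\ref{t:cover}. The Vitali lemma is of no use for large balls when the growth is exponential. We cut each ball into layers adapted to the measure, and show that the layers do obey a Vitali lemma. Testing on cubes goes back to Sawyer \cite{Sa}. On trees, the nesting property behind our layers is the fact, familiar in combinatorial optimisation, that balls form a totally balanced family \cite{HKS}. Meda and Santagati \cite{MS} had found that suitable parts of balls overlap much less than balls do. The slicing used for point masses is in the spirit of \cite{RT} and \cite[Lemma~2.1]{LMSV}, and the iteration of level sets in Theorem~\ref{t:open} is akin to that in \cite{HS}.

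Section~\ref{s:prel} fixes the setting and contains the geometric lemmas. The covering theorem and the main result are proved in Section~\ref{s:balls}. Sections~\ref{s:centred} and~\ref{s:uncentred} treat the finer questions about $\cM$ and $\cN$. The letters $c$ and $C$ stand for positive constants which may change from line to line, and $p'$ is the index conjugate to $p$.

\section{Preliminaries}\label{s:prel}

Throughout, $(X,d)$ is a proper geodesic space such that, for some $\de\ge0$,
\begin{equation}\label{f:four}
d(x,y)+d(z,w)\le\max\big(d(x,z)+d(y,w),\ d(x,w)+d(y,z)\big)+2\de
\end{equation}
for all $x,y,z,w$. We are always in one of the following two cases.
\begin{enumerate}
\item[(T)] $X$ is a locally finite tree with edges of length one, $\de=0$, and $\mu$ is carried by the vertices, each of which has positive finite mass. Points are vertices unless stated otherwise. A ball is \emph{admissible} if its centre is a vertex and its radius is in $\BN=\{0,1,\dots\}$. The \emph{test balls} are the admissible balls and the balls centred at midpoints of edges with radius in $\frac12+\BN$. We set $\eta:=1/2$.
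\item[(H)] $\de>0$ and $\mu$ is a locally doubling Borel measure, that is, for every $R$ we have $0<|B_{2r}(x)|\le C_R|B_r(x)|<\infty$ if $0<r\le R$. We also allow hyperbolic graphs of bounded valence, with the counting measure on the vertices and $\de\ge1$. \emph{Admissible} balls and \emph{test balls} both mean balls of radius at least $\de$. We set $\eta:=\de$.
\end{enumerate}
Trees in $\Upsilon_{a,b}$ fall under both cases. The supremum in \eqref{f:Phi} is taken over test balls.

A ball comes with a centre and a radius, and for $B=B_r(x)$ we write $B^s:=B_{r+s}(x)$. There is a constant $D\ge1$ such that
\begin{equation}\label{f:D}
|B^\de|\le D\,|B|\qquad\text{for every test ball }B.
\end{equation}
In case (T), $D=1$. In case (H), take a maximal $2\de$-separated subset of $B_{r-\de}(x)$. The balls of radius $\de/2$ about its points are disjoint and lie in $B$, while those of radius $4\de$ cover $B^\de$.

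In case (T), $\cM$ and $\cN$ are defined by admissible balls. In case (H), the balls of radius less than $\de$ contribute operators of weak type $(1,1)$, by the usual covering argument, and so affect none of our statements. \emph{We therefore use only admissible balls in the definitions of $\cM$ and $\cN$.} On a graph of bounded valence every test ball lies in a ball of comparable measure with a vertex as centre and integer radius, so we may use only balls of this kind when convenient. The unions of balls that occur below are analytic sets, hence measurable.

Restricted weak type $(p,p)$ means boundedness from $L^{p,1}$ to $L^{p,\infty}$. For $1<p<\infty$, the boundedness of $\cM$ or $\cN$ from $L^{p,1}$ to $L^{p,\infty}$ or to $L^p$ need only be checked on characteristic functions of sets \cite[Chapter~V]{SW}. If $\|\cdot\|$ is the norm of $L^p$ or the quasi-norm $\sup_\lambda\lambda|\{|g|>\lambda\}|^{1/p}$ of $L^{p,\infty}$, then clearly
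\begin{equation}\label{f:sup}
\big\|\sup_i|g_i|\big\|^p\le\sum_i\|g_i\|^p .
\end{equation}

Fix a point $o$ and set $\ell(y):=d(o,y)$. For each $y$ choose a geodesic from $y$ to $o$, and let $y_h$ be its point at distance $h$ from $y$. For an admissible ball $B=B_r(x)$ and $y\in B$, define
\[
h_0:=\min\Big(\ell(y),\ \frac{r+\ell(y)-\ell(x)}2\Big),
\]
and let $h(y,B)$ be the largest element of $\eta\BN$ not exceeding $h_0$. In both cases $0\le h_0\le r$ and $h_0-\de\le h(y,B)\le h_0$.

\begin{lemma}\label{l:geom}
Let $B=B_r(x)$ be admissible, $y\in B$ and $h=h(y,B)$. The following hold:
\begin{enumerate}
\item[(i)] $d(x,y_h)\le r-h+2\de$;
\item[(ii)] $B^{4\de}\cap B_{\ell(y)+4\de}(o)\subseteq B_{h+10\de}(y_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $z$, inequality \eqref{f:four} applied to $d(z,y_h)+d(y,o)$ gives
\begin{equation}\label{f:conv}
d(z,y_h)\le\max\big(d(z,y)-h,\ \ell(z)-\ell(y)+h\big)+2\de .
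\end{equation}
Since $2h\le r+\ell(y)-\ell(x)$, the choice $z=x$ yields (i).

Let $z$ belong to the left hand side of (ii). We claim that $d(z,y)\le2h_0+6\de$. If $h_0=\ell(y)$, this is the triangle inequality. Otherwise it follows from \eqref{f:four}, which gives $d(z,y)+\ell(x)\le r+\ell(y)+6\de$. Thus $d(z,y)\le2h+8\de$, and \eqref{f:conv} yields (ii).
\end{proof}

With $h=h(y,B)$, consider the test ball
\[
T(y,B):=B_{h+\de}(y_h).
\]
By Lemma~\ref{l:geom},
\begin{equation}\label{f:T}
T(y,B)\subseteq B^{3\de}\cap B_{\ell(y)+3\de}(o),
\qquad
B^{4\de}\cap B_{\ell(y)+4\de}(o)\subseteq T(y,B)^{9\de}.
\end{equation}
The essential point is that $B_{h+\de}(y_h)$ increases with $h$. Hence, \emph{for fixed $y$, the balls $T(y,B)$ are totally ordered by inclusion}.

We write $B_\rho(v)\prec B_r(x)$ if $d(x,v)+\rho\le r$. This implies inclusion.

\begin{lemma}\label{l:inter}
If two admissible balls $B$ and $B'$ meet, then there is a test ball $T$ such that $T\prec B^{\de}$, $T\prec(B')^{3\de}$ and $B\cap B'\subseteq T^{9\de}$.
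\end{lemma}

\begin{proof}
Take the centre of $B$ as $o$, let $y$ be a point of $B\cap B'$ farthest from $o$, and set $T:=T(y,B')$. The assertions follow from Lemma~\ref{l:geom}.
\end{proof}

In particular, in case (T) a nonempty intersection $B_r(x)\cap B_{r'}(x')$ of admissible balls is a test ball of radius at most $(r+r'-d(x,x'))/2$.

\section{Boundedness of $\cM$ and $\cN$: reduction to balls}\label{s:balls}

The next theorem replaces an arbitrary set by a weighted family of balls, in such a way that each ball of $X$ needs to see only one member of the family.

\begin{theorem}\label{t:cover}
Suppose that $1<p<\infty$. There is a constant $C$, depending only on $p$ and $D$, with the following property. For every set $E$ of finite measure there are countably many test balls $Q_i$ and numbers $c_i>0$ such that
\begin{enumerate}
\item[(i)] $\sum_ic_i^p\,|Q_i|\le C\,|E|$;
\item[(ii)] $|E\cap B|\le C\,\sup_i\,c_i\,|Q_i\cap B^{3\de}|$ for every admissible ball $B$.
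\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step I: layers.} For an admissible ball $B$ and $j\in\BZ$, define
\[
L_j(B):=\big\{y\in B:\ 2^j\le|B^{3\de}\cap B_{\ell(y)+3\de}(o)|<2^{j+1}\big\}.
\]
We call a nonempty $L_j(B)$ a \emph{layer of level $j$}. The measure in this definition is a nondecreasing function of $\ell(y)$, and it is positive by \eqref{f:T}. So the layers are Borel sets and partition $B$.

For each $y\in L_j(B)$, the part of $L_j(B)$ where $\ell\le\ell(y)$ has measure less than $2^{j+1}$. Hence
\begin{equation}\label{f:layer}
|L_j(B)|\le2^{j+1}.
\end{equation}
By \eqref{f:T} and \eqref{f:D},
\begin{equation}\label{f:Tsize}
D^{-9}\,2^j\le|T(y,B)|\le2^{j+1}\qquad\forall y\in L_j(B).
\end{equation}
In each layer choose a point $y^*$ with $\ell(y^*)\ge\sup_{L_j(B)}\ell-\de$; in case (T) the supremum is attained. Set $Q_j(B):=T(y^*,B)^{9\de}$. By \eqref{f:T}, \eqref{f:D} and \eqref{f:Tsize},
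\begin{equation}\label{f:Q}
|Q_j(B)|\le D^9\,2^{j+1},
\qquad
T(y,B)\subseteq Q_j(B)\quad\forall y\in L_j(B).
\end{equation}

We \emph{claim} that if $L_j(B)$ meets $L_{j'}(B')$ and $j\le j'$, then
\begin{equation}\label{f:engulf}
|Q_{j'}(B')\cap B^{3\de}|\ge D^{-9}\,2^j .
\end{equation}
Indeed, let $y$ be a common point. One of the balls $T(y,B)$ and $T(y,B')$ contains the other. The smaller one has measure at least $D^{-9}2^j$ by \eqref{f:Tsize}. It lies in $B^{3\de}$ by \eqref{f:T}, and in $Q_{j'}(B')$ by \eqref{f:Q}.

\medskip
\emph{Step II: selection.} Fix $\theta$ with $1/p<\theta<1$. For $k\in\BN$, let $\mathscr P_k$ be the family of all layers $L_j(B)$, of all admissible balls, such that
\[
|E\cap L_j(B)|>2^{j-k}.
\]
Their levels are bounded above, because $|E|<\infty$. Run through the levels in decreasing order. At each level select a maximal collection of members of $\mathscr P_k$ of that level which are disjoint from each other and from those already selected. Each such collection is finite.

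Every member of $\mathscr P_k$ then meets a selected layer of the same or higher level. By disjointness, the sum of $2^j$ over the selected layers is at most $2^k|E|$.

To each layer $L_j(B)$ selected from $\mathscr P_k$ we attach the ball $Q_j(B)$ and the number $2^{-k\theta}$. Let $(Q_i,c_i)$ enumerate these pairs, for all $k$. By \eqref{f:Q},
\[
\sum_ic_i^p\,|Q_i|\le2D^9\sum_{k\ge0}2^{k(1-p\theta)}\,|E| ,
\]
which proves (i).

\medskip
\emph{Step III: proof of} (ii). Fix an admissible ball $B$, and let $S$ be the supremum in (ii). Suppose that $a_j:=|E\cap L_j(B)|$ is positive, and let $k$ be the least element of $\BN$ with $a_j>2^{j-k}$. Then $a_j\le2^{j+1-k}$, by minimality if $k\ge1$ and by \eqref{f:layer} if $k=0$.

The layer $L_j(B)$ belongs to $\mathscr P_k$, so Step II and \eqref{f:engulf} give $S\ge2^{-k\theta}D^{-9}2^j$. Therefore
\[
a_j\le2^{j+1}\min\big(1,\ (D^9S\,2^{-j})^{1/\theta}\big).
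\]
Since $1/\theta>1$, the right hand side decreases geometrically on both sides of the value of $j$ where $2^j\approx D^9S$. Summing over $j\in\BZ$, we obtain $|E\cap B|\le C\,S$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that $X$ is as in {\rm(T)} or {\rm(H)}, that $\cT$ is either $\cM$ or $\cN$, and that $1<p<\infty$. The following hold:
\begin{enumerate}
\item[(i)] $\cT$ is of restricted weak type $(p,p)$ if and only if $\sup_{t\ge1}t^{-p}\,\Phi_\cT(t)<\infty$;
\item[(ii)] $\cT$ is bounded from $L^{p,1}$ to $L^p$ if and only if $\|\cT\One_B\|_p^p\le C\,|B|$ for all test balls $B$;
\item[(iii)] $\cT$ is bounded on $L^p$ if $p>p_\cT$, and it is not of restricted weak type $(p,p)$ if $p<p_\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (i) and (ii) are plainly necessary. Since $\cT\One_B\le1$, they say that $\|\cT\One_B\|^p\le C|B|$ for all test balls, where $\|\cdot\|$ refers to $L^{p,\infty}$ and to $L^p$, respectively.

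Let $E$ have finite measure, and take $Q_i$ and $c_i$ from Theorem~\ref{t:cover}. By \eqref{f:D}, for every admissible $B$,
\[
\frac{|E\cap B|}{|B|}\le C\,\sup_i\,c_i\,\frac{|Q_i\cap B^{3\de}|}{|B^{3\de}|}.
\]
The ball $B^{3\de}$ is admissible, contains $B$ and has the same centre. Hence, for both operators,
\[
\cT\One_E\le C\,\sup_i\,c_i\,\cT\One_{Q_i}\qquad\text{pointwise}.
\]
By \eqref{f:sup}, $\|\cT\One_E\|^p\le C\sum_ic_i^p|Q_i|\le C|E|$. This proves (i) and (ii). Part (iii) follows from (i) and interpolation with the bound on $L^\infty$.
\end{proof}

In case (T), the operator norms and the testing constants in (i) and (ii) are thus comparable up to factors which depend on $p$ alone.

\section{The centred maximal function}\label{s:centred}

In this section we use the growth conditions
\begin{equation}\label{f:growth}
c\,a^h\,|B|\le|B^h|\le C\,b^h\,|B|\qquad\text{for all admissible $B$ and all $h\ge0$,}
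\end{equation}
where $1<a\le b$ are real numbers, and we keep the notation $\tau=\log_ab$.

In a tree with valences at least $a+1$, each sphere has at least $a$ times as many vertices as the previous one. So the left inequality holds for the counting measure, and both hold in $\Upsilon_{a,b}$. By the comparison theorems, both also hold on an $n$-dimensional Cartan--Hadamard manifold with curvature in $[-\kappa_2^2,-\kappa_1^2]$, $\kappa_1>0$, with $a=e^{(n-1)\kappa_1}$ and $b=e^{(n-1)\kappa_2}$.

Set
\[
k_y(x):=|B_{d(x,y)+\de}(x)|^{-1}.
\]
In case (T) this is the maximal function of a unit mass at $y$.

\begin{theorem}\label{t:points}
Suppose that the left inequality in \eqref{f:growth} is satisfied. The following hold:
\begin{enumerate}
\item[(i)] $\cM$ is of weak type $(1,1)$ if and only if $\sup_y\|k_y\|_{L^{1,\infty}}<\infty$;
\item[(ii)] if the right inequality is also satisfied and $1<p<\tau'$, then $\cM$ is bounded on $L^p$ if and only if
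\[
\sup_y\,|B_\de(y)|^{1/p'}\,\|k_y\|_{L^p}<\infty ,
\]
and $\cM$ is of weak type $(p,p)$ if and only if this holds with $L^{p,\infty}$ in place of $L^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat (i) as the case $p=1$. Let $\phi_y:=|B_\de(y)|\,k_y$. Each condition says that $\|\phi_y\|^p\le C|B_\de(y)|$ in the relevant (quasi-)norm. It is necessary, because $\phi_y\le\cM\One_{B_\de(y)}$.

For the converse, let $Z$ be the set of vertices in case (T), and a maximal $\de$-separated set in case (H). Put $\sigma:=\eta+10\de$ and, for $v\in Z$ and $h\in\eta\BN$,
\[
S(v,h):=\{z:\ d(z,v)\le h+\sigma,\ \ \ell(v)\le\ell(z)-h+\sigma\}.
\]
If $z\in S(v,h)\cap S(v',h)$, then \eqref{f:four} applied to $d(v,v')+d(z,o)$ gives $d(v,v')\le2\sigma+2\de$. This bound equals $1$ in case (T) and $24\de$ in case (H). So for fixed $h$ the sets $S(v,h)$ have uniformly bounded overlap: the overlap is at most two in case (T), and we use local doubling in case (H).

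Let $B=B_r(x)$ be admissible, and partition it according to the value $h$ of $h(\cdot,B)$. Take a point $y$ in the part with value $h$, and a point $v\in Z$ with $d(v,y_h)\le\eta$. In case (T), if $y_h$ is the midpoint of an edge, take for $v$ the endpoint nearer to $x$. By Lemma~\ref{l:geom}~(i), $d(x,v)\le r-h+3\de$. Then \eqref{f:growth} and \eqref{f:D} give
\[
|B_{d(x,v)+\de}(x)|\le C\,a^{-h}\,|B^{4\de}|\le C\,a^{-h}\,|B| .
\]
As a function of $\ell(y)$, the number $h_0$ increases with slope at least $1/2$. So every $z$ in the same part as $y$ satisfies $|\ell(z)-\ell(y)|\le2\de$, and it belongs to $S(v,h)$ by Lemma~\ref{l:geom}~(ii). Consequently
\[
\cM f(x)\le C\sum_{h\in\eta\BN}a^{-h}\,\sup_{v\in Z}\,k_v(x)\int_{S(v,h)}|f|\wrt\mu .
\]

Choose $\alpha$ with $b^{1/p'}<\alpha<a$. This is possible because $p<\tau'$; for $p=1$ it just means $1<\alpha<a$. Then
\[
\cM f\le C\,\sup_{h,v}\,c_{h,v}\,\phi_v,
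\qquad\text{where}\qquad
c_{h,v}:=\frac{\alpha^{-h}}{|B_\de(v)|}\int_{S(v,h)}|f|\wrt\mu .
\]
For $p>1$ we have $|S(v,h)|\le Cb^h|B_\de(v)|$. By H\"older's inequality and the bounded overlap,
\[
\sum_{h,v}c_{h,v}^p\,|B_\de(v)|\le C\sum_h\alpha^{-hp}\,b^{h(p-1)}\,\|f\|_p^p\le C\,\|f\|_p^p ,
\]
and for $p=1$ the bounded overlap alone gives this estimate. We conclude by \eqref{f:sup}.
\end{proof}

Hyperbolicity cannot be dropped. The condition in (i) is automatic when the measure of a ball depends only on its radius. However, Fujiwara \cite{F} has found solvable groups with purely exponential growth on which $\cM$ is of weak type $(p,p)$ for no finite $p$.

\begin{corollary}\label{c:trees}
Let $\fT$ be a locally finite tree with valences at least $3$, endowed with the counting measure. The following hold:
\begin{enumerate}
\item[(i)] if $\fT\in\Upsilon_{a,b}$, $b<a^2$ and $1<p<\infty$, then $\cM$ is bounded on $L^p$ if and only if \eqref{f:series} holds;
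\item[(ii)] if the valence $\nu$, possibly unbounded, is nondecreasing along the geodesics issuing from some vertex $o$, then $\cM$ is of weak type $(1,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p<\tau'$, (i) is Theorem~\ref{t:points}~(ii). The series in \eqref{f:series} is at most $C\sum_rb^ra^{-pr}$, which is finite for $p>\tau$. Since $\tau<2<\tau'$, the operator is bounded on $L^2$, and both statements in (i) are true for all $p\ge2$.

To prove (ii), root $\fT$ at $o$. Let $\pi_u(x)$ be the probability that a walk which starts at $u$, and always moves to a uniformly chosen successor, visits $x$. It is at least halved at each step. So the vertices with $s\le\pi_u<2s$ lie on pairwise disjoint branches, and there are at most $1/s$ of them. Hence $|\{\pi_u\ge s\}|\le2/s$.

Fix $y$, and suppose that $[o,x]$ and $[o,y]$ separate at $u$, with $d(u,y)=i$. Counting descendants of $x$, we see that
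\[
|B_{d(x,y)}(x)|\ge(\nu(x)-1)^{i+d(u,x)}\ge2^{i-1}/\pi_u(x).
\]
Therefore $|\{x:|B_{d(x,y)}(x)|\le t\}|\le\sum_{i\ge0}2^{2-i}t=8t$, and Theorem~\ref{t:points}~(i) applies.
\end{proof}

If $b>a^2$, then \eqref{f:series} still holds for $p>\tau$, while $\cM$ may be unbounded for all finite $p$ \cite[Proposition~3.3]{LMSV}. So balls cannot be replaced by points in Theorem~\ref{t:main}. We now show that $L^{p,1}$ cannot be replaced by $L^p$ there.

Let $q:=64$, and let $\fT_q$ be the homogeneous tree of valence $q+1$. Choose vertices $o_n$, $n\ge1$, with $d(o_n,o_m)>3(n+m)$ for $n\ne m$, and let $Z_n$ be the sphere in $\fT_q$ with centre $o_n$ and radius $n$. At each $v\in Z_n$ graft a tree $\fG_v$ with root $v$, in which the vertices of depth less than $2n$ have $8$ successors and all others have $4$. It has
\[
g(j):=2^{\min(3j,\,2n+2j)}
\]
vertices of depth $j$. For the remaining $v\in\fT_q$ set $\fG_v:=\{v\}$. The resulting tree $\fT$ belongs to $\Upsilon_{4,72}$.

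\begin{proposition}\label{p:example}
On $\fT$ the operator $\cM$ is bounded from $L^{2,1}$ to $L^2$, but it is not of weak type $(2,2)$.
\end{proposition}

\begin{proof}
All balls are taken in $\fT$. Since $\sum_{k\le r}q^k8^{r-k}\le Cq^r$, we have $|B_r(x)|\le Cq^r$ for every $x$. Clearly $|B_r(u)|\ge q^r$ for $u\in\fT_q$.

\smallskip
\emph{Failure of the weak type.} Let $f$ equal $q^{-k}$ on the sphere of $\fT_q$ with centre $o_n$ and radius $2k$, for $k=1,\dots,n$, and vanish elsewhere. Then $\|f\|_2^2\le2n$. If $v\in Z_n$, then $B_n(v)$ contains at least $q^k$ points of the $k$th sphere, so $\int_{B_n(v)}f\wrt\mu\ge n$.

Let $x\in\fG_v$ have depth $2n$. Then $B_{3n}(x)\supseteq B_n(v)$. Sorting the points of $\fG_v$ by the depth $k$ at which they branch off $[v,x]$, we find that
\[
|B_{3n}(x)|\le|B_n(v)|+C\sum_{k=0}^{2n}\frac{g(2k+n)}{g(k)}\le Cq^n+C\sum_{k=0}^{2n}2^{4n+k}\le Cq^n .
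\]
Thus $\cM f\ge c\,n\,q^{-n}$ on a set of at least $q^{2n}$ points, and $\|\cM f\|_{L^{2,\infty}}\ge c\sqrt n\,\|f\|_2$.

\smallskip
\emph{Testing on balls.} If $x\in\fG_v$ has depth $j$, then $B_r(x)\subseteq\fG_v\cup B_{r-j}(v)$. So $\cM f(x)$ is at most the maximal function of $f|_{\fG_v}$ in the tree $\fG_v$, plus
\[
\cM'f(x):=\sup_{h\in\BN}\frac1{|B_{j+h}(x)|}\int_{B_h(v)}|f|\wrt\mu .
\]
The nontrivial trees $\fG_v$ belong to $\Upsilon_{4,8}$. By Theorem~\ref{t:points}~(ii) and its proof, their maximal operators are uniformly bounded on $L^2$. Next,
\begin{equation}\label{f:W}
\|\cM'f\|_2^2\le\sum_{v\in\fT_q}\sum_{h\in\BN}W(v,h)\,q^{-h}\Big(\int_{B_h(v)}|f|\wrt\mu\Big)^2,
\end{equation}
where $W(v,h):=q^h\sum_{x\in\fG_v}|B_{d(x,v)+h}(x)|^{-2}$. If $\fG_v=\{v\}$, then $W(v,h)\le q^{-h}$.

Let $v\in Z_n$. For $x$ of depth $j$ we have $|B_{j+h}(x)|\ge\max\big(g(2j+h)/g(j),\,q^h\big)$. Write $s:=h-n$ and $l:=|j-2n|$. The vertices of depth $j$ then contribute at most $2^{e}$ to $W(v,h)$, where
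\[
e=\begin{cases}
\min(-3j,\ 3j-6h)&\text{if }2j+h\le2n,\\
\min(2s-l,\ -6s-3l)&\text{if }j\le2n<2j+h,\\
\min(2s-2l,\ 2l-6s)&\text{if }j>2n.
\end{cases}
\]
In the first case $e\le-j-h$, and in the other two $e\le-(l+|s|)/2$. Hence
\[
W(v,h)\le C\,2^{-h/4}+C\,2^{-|h-n|/2}\,\One_{\{h\le2n\}}.
\]

The operator $f\mapsto\int_{B_h(\cdot)}f\wrt\mu$ has norm at most $C(h+1)^2q^{h/2}$ on $L^2$. Indeed, after fixing a root, $d(x,y)\le h$ means that the $i$th ancestor of $x$ is the $k$th ancestor of $y$ for some $i,k$ with $i+k\le h$. Each of these relations has row sums at most $Cq^k$ and column sums at most $Cq^i$, so Schur's test applies. Therefore the terms $C2^{-h/4}$ and $q^{-h}$ contribute at most $C\|f\|_2^2$ to \eqref{f:W}.

For the remaining terms take $f=\One_B$, where $B$ is centred at a vertex. If $v\in Z_n$ and $h\le2n$, then $B_h(v)\subseteq B_{3n}(o_n)$. The balls $B_{3n}(o_n)$ are disjoint, and each meets $B$ in a test ball or not at all. So it is enough to prove that
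\begin{equation}\label{f:goal}
\sum_{v\in Z_n}|Q\cap B_h(v)|^2\le C\,q^h\,|Q|
\end{equation}
for every test ball $Q$. We may assume that $Q$ is centred at a vertex of $\fG_u$, where $u\in\fT_q$. Then $Q$ is the union of a set $E\subseteq\fG_u$ and, possibly, a ball $B_k(u)$. We have $E\cap B_h(v)\subseteq B_{h-d(u,v)}(u)$, and $|B_k(u)\cap B_h(v)|^2\le Cq^{k+h-d(u,v)}$ by Lemma~\ref{l:inter}. Hence
\[
|Q\cap B_h(v)|^2\le C\,q^{h-d(u,v)}\,|Q| .
\]
Set $m:=n-d(o_n,u)$. The number of $v\in Z_n$ with $d(u,v)=i$ is zero for $i<m$, and it is at most $|B_n(o_n)\cap B_i(u)|\le Cq^{(m+i)/2}$. Thus $\sum_{v\in Z_n}q^{-d(u,v)}\le C$, and \eqref{f:goal} follows.

We have shown that $\|\cM\One_B\|_2^2\le C|B|$, so Theorem~\ref{t:main}~(ii) applies.
\end{proof}

\section{The uncentred maximal function}\label{s:uncentred}

In this section we are in case (H), which includes $\Upsilon_{a,b}$. The phenomenon of Proposition~\ref{p:example} does not occur for $\cN$. The reason is that two nested balls can be joined by a chain of balls whose measures increase gradually.

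Specifically, let $T=B_\rho(v)\prec B'=B_r(x)$ be admissible. For $0\le s\le r-\rho$, let $v_s$ be the point at distance $\min(s,d(v,x))$ from $v$ on a fixed geodesic from $v$ to $x$, and set $T_s:=B_{\rho+s}(v_s)$. Then $T_0=T$, $T_{r-\rho}=B'$ and
\begin{equation}\label{f:chain}
T\prec T_s\prec B',\qquad|T_{s'}|\le|T_s^{2\de}|\le D^2\,|T_s|\quad\text{if }s\le s'\le s+\de .
\end{equation}

\begin{theorem}\label{t:open}
Suppose that $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cN$ is bounded on $L^p$;
\item[(ii)] $\|\cN\One_B\|_p^p\le C\,|B|$ for all admissible balls $B$;
\item[(iii)] $p>p_\cN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{t:main}. Assume (ii). By Theorem~\ref{t:main}~(ii),
\begin{equation}\label{f:sets}
\|\cN\One_E\|_p^p\le C\,|E|\qquad\text{for every measurable set }E.
\end{equation}

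Fix an admissible ball $B$. For $k\in\BN$, let $E_k$ be the union of all balls $B'$ for which there is an admissible ball $T$ with
\[
T\subseteq B^\de,\qquad T\prec B',\qquad|B'|\le2^k\,|T| .
\]
On $E_k$ we have $\cN\One_{B^\de}\ge2^{-k}$, so $u_k:=2^{-kp}|E_k|\le C|B|$. In the other direction, Lemma~\ref{l:inter} and \eqref{f:D} give
\begin{equation}\label{f:Ek}
\{\cN\One_B>D^{12}\,2^{-k}\}\subseteq E_k .
\end{equation}

We \emph{claim} that $\cN\One_{E_k}\ge D^{-2}2^{-m}$ on $E_{k+m}$ for all $m\in\BN$. Let $T$ and $B'$ be as in the definition of $E_{k+m}$. If $|B'|\le2^k|T|$, then $B'\subseteq E_k$, and there is nothing to prove. Otherwise, by \eqref{f:chain}, some $T_s$ satisfies
\[
D^{-2}\,2^k\,|T|\le|T_s|\le2^k\,|T| .
\]
Then $T_s\subseteq E_k\cap B'$ and $|T_s|\ge D^{-2}2^{-m}|B'|$, which proves the claim.

By the claim and \eqref{f:sets},
\[
\sum_{m\ge0}2^{-mp}\,|E_{k+m}|\le C\,\|\cN\One_{E_k}\|_p^p\le C_1\,|E_k| ,
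\]
where $C_1>1$ does not depend on $B$ or $k$. In other words, the tails $U_k:=\sum_{j\ge k}u_j$ satisfy $U_k\le C_1(U_k-U_{k+1})$. Hence
\[
u_k\le U_k\le(1-1/C_1)^k\,U_0\le C\,(1-1/C_1)^k\,|B| .
\]
So $|E_k|\le C2^{kq}|B|$ for some $q\in(1,p)$ independent of $B$. By \eqref{f:Ek}, $\Phi_\cN(t)\le Ct^q$, which gives (iii).
\end{proof}

The next proposition gives a simple way to estimate $\Phi_\cN$.

\begin{proposition}\label{p:nested}
Suppose that the right inequality in \eqref{f:growth} holds and that, for some $\alpha\in(1,b]$,
\begin{equation}\label{f:nested}
|B_\rho(v)|\le C\,\alpha^{\rho-r}\,|B_r(x)|\qquad\text{for all admissible }B_\rho(v)\prec B_r(x).
\end{equation}
Then $\cN$ is of restricted weak type $(q,q)$, where $q=2\log_\alpha b$.
\end{proposition}

\begin{proof}
Suppose that $B=B_R(o)$ meets $B'=B_r(x)$, and let $T=B_\rho(v)$ be given by Lemma~\ref{l:inter}. Then $|B\cap B'|\le C\alpha^{\rho-r}|B'|$, and every $z\in B'$ satisfies
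\[
d(o,z)\le d(o,v)+d(v,x)+r\le R+2(r-\rho)+4\de .
\]
So $\cN\One_B(z)\le C\alpha^{-(d(o,z)-R)/2}$. Thus $\{\cN\One_B>1/t\}\subseteq B^h$ with $\alpha^{h/2}=Ct$, and $\Phi_\cN(t)\le Cb^h\le Ct^q$. Now apply Theorem~\ref{t:main}~(i).
\end{proof}

If $|B_r(x)|\asymp b^r$ for $r\ge\de$, we may take $\alpha=b$. So the restricted weak type $(2,2)$ estimates of \cite{I,V} extend to every space in case (H) with purely exponential growth. On trees, condition \eqref{f:nested} turns out to be necessary for any nontrivial bound.

\begin{theorem}\label{t:some p}
Suppose that $\fT\in\Upsilon_{a,b}$. The following hold:
\begin{enumerate}
\item[(i)] $\cN$ is unbounded on $L^p$ for all $p\le2$;
\item[(ii)] $\cN$ is bounded on $L^p$ for some $p<\infty$ if and only if \eqref{f:R} holds for some integer $R\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the balls centred at vertices and with radii in $\BN$. Fix $B=B_r(y)$ and $t\ge|B|$, and set
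\[
B[x]:=B_{r+d(x,y)}(x),\qquad F:=\{x:|B[x]|\le t\}.
\]
We \emph{claim} that
\begin{equation}\label{f:F}
\Big|\Big\{\cN\One_B\ge\frac{|B|}{2(b+2)^2\,t}\Big\}\Big|\ge t\,|F| .
\end{equation}
Let $x'$ be a neighbour of $x$ farther from $y$. Then $B[x]\subseteq B[x']$ and $|B[x']|\le(b+2)^2|B[x]|$. Moreover, $B[x']\setminus B[x]$ lies in the branch beyond the edge $[x,x']$. In particular, $F$ is a finite subtree containing $y$. As all valences are at least $3$, at least $|F|$ edges leave $F$.

Given such an edge $[x,x']$, follow a ray through it up to the first vertex $z$ with $|B[z]|\ge2t$. The ball $B[z]$ contains $B$ and has at most $2(b+2)^2t$ points. At least $t$ of them lie beyond $[x,x']$. The branches beyond different edges are disjoint, and \eqref{f:F} follows.

To prove (i), let $r_t(x)$ be the largest integer $r$ with $|B_r(x)|\le t$. Choose $y$ so that $r_t(y)$ is minimal, and take $B=\{y\}$. If $d(x,y)\le r_t(y)$, then $d(x,y)\le r_t(x)$. So $F$ contains $B_{r_t(y)}(y)$, which has at least $t/(b+2)$ points. By \eqref{f:F}, $\cN\One_{\{y\}}\ge c/t$ on a set of at least $ct^2$ points. Letting $t\to\infty$, we see that $\cN$ is unbounded on $L^p$ for $p<2$. By Theorem~\ref{t:open}, it is unbounded on $L^2$ as well.

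Next we prove (ii). Suppose that $\cN$ is bounded on $L^p$ for some $p<\infty$, and take $t=2|B|$. By \eqref{f:F}, $|F|\le R$ for an integer $R$ independent of $B$. Let $d(x,y)\le R$. If $d(x,y)=R$, then $x\notin F$, because $F$ is connected, so $|B_{r+R}(x)|>2|B|$. If $d(x,y)<R$, then $|B_{r+R}(x)|\ge2|B[x]|\ge2|B|$. This is \eqref{f:R}.

Conversely, apply \eqref{f:R} repeatedly along the chain $T_0,T_R,T_{2R},\dots$ of \eqref{f:chain}. This gives \eqref{f:nested}, with $\alpha=2^{1/R}$, for balls centred at vertices and with integer radii. Since the valence is bounded, \eqref{f:nested} then holds for all admissible balls, and Proposition~\ref{p:nested} applies.
\end{proof}

Finally, we compute $p_\cN$ in a nonhomogeneous example. Orient a tree away from a fixed end, and let $n(x)\in\BZ$ be a \emph{depth} function, which increases by one from each vertex to its successors. The Str\"omberg tree $\fS_{a,b}$ is the tree in which the vertices of negative depth have $b$ successors and the others have $a$.

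\begin{proposition}\label{p:Stromberg}
Suppose that $2\le a\le b<a^2$, and set $q:=2/(2-\tau)$. The following hold:
\begin{enumerate}
\item[(i)] if $\fT\in\Upsilon_{a,b}$ and the valence depends only on the depth, then $\cN$ is of restricted weak type $(q,q)$;
\item[(ii)] $\cN$ is bounded on $L^p(\fS_{a,b})$ if and only if $p>q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $w:\BZ\to(0,\infty)$ so that a vertex of depth $n$ has $w(n+1)/w(n)$ successors. Let $B'=B_r(x)$, with $x$ a vertex and $r\in\BN$, and set $m:=n(x)+r$. The points of $B'$ of depth $e\le m$ descend from the ancestor of $x$ at distance $\lfloor(m-e)/2\rfloor$. Since $b^{(m-e)/2}\le(w(m)/w(e))^{\tau/2}$, their number is at most
\begin{equation}\label{f:slice}
\frac{w(e)}{w(n(x))}\,b^{(m-e)/2}\le\frac{w(m)}{w(n(x))}\,\Big(\frac{w(e)}{w(m)}\Big)^{1/q}.
\end{equation}
Summing over $e$, we get $|B'|\asymp w(m)/w(n(x))$. If $r$ increases by one and $x$ moves by at most one edge, this ratio is multiplied by at least $a^2/b$. So \eqref{f:nested} holds with $\alpha=a^2/b$. Applying it twice to the ball $T$ of Lemma~\ref{l:inter}, we see that any two balls $B$ and $U$ with centres at distance $k$ satisfy
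\begin{equation}\label{f:gram}
|B\cap U|^2\le C\,\alpha^{-k}\,|B|\,|U| .
\end{equation}

Now fix $B=B_h(v)$, and suppose that $|B'|<t\,|B\cap B'|$. Let $u$ be the nearest common ancestor of $x$ and $v$, and let $k:=d(u,v)$. The ball $\widehat B:=B_{r+d(x,u)}(u)$ contains $B'$ and has the same maximal depth $m$. By \eqref{f:slice}, every ball $U$ with centre $u$ satisfies
\begin{equation}\label{f:U}
|U\cap B'|\le C\,\big(|U|/|\widehat B|\big)^{1/q}\,|B'| .
\end{equation}
Since $u\in[x,v]$, the set $B\cap B'$ is covered by the two balls $B_{h-k}(u)$ and $B_{r-d(x,u)}(u)$, which lie in $B$ and in $B'$, respectively. For one of them, call it $U$, we have $|B'|<2t\,|U\cap B\cap B'|$. For either choice,
\[
|U\cap B\cap B'|=|U\cap B|\,|U\cap B'|/|U| .
\]
Using \eqref{f:U}, the inequality $q\ge2$ and \eqref{f:gram}, we obtain
\[
|\widehat B|\le C\,t^q\,|U|\,\Big(\frac{|U\cap B|}{|U|}\Big)^q\le C\,t^q\,\frac{|U\cap B|^2}{|U|}\le C\,t^q\,\alpha^{-k}\,|B| .
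\]
For fixed $k$ the balls $\widehat B$ are concentric, so their union obeys the same bound. Summing over $k$ gives $\Phi_\cN(t)\le Ct^q$, and (i) follows from Theorem~\ref{t:main}~(i).

To prove (ii), let $v\in\fS_{a,b}$ have depth $-j$ and set $B:=B_j(v)$, so that $|B|\asymp b^j$. For each of the $b^j$ descendants $x$ of $v$ of depth $0$, the ball $B_{2j}(x)$ contains $B$ and has measure comparable to $a^{2j}$. The union of these balls has at least $b^ja^{2j}$ points. Hence $\Phi_\cN(C\alpha^j)\ge c\,a^{2j}=c\,\alpha^{jq}$. Together with (i), this shows that $p_\cN=q$, and Theorem~\ref{t:open} completes the proof.
\end{proof}

\end{document}
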